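\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate, tikz}

\newcommand{\bdy}{\partial}
\newcommand{\St}{\widetilde{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\begin{document}
\title{State surfaces and immersions of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer, Kalfagianni and Purcell proved that the surface of an adequate,
homogeneous state of a prime link diagram is essential, has no accidental
parabolics, and is a fiber or semi-fiber exactly when its reduced state graph
is a tree. We give a short proof of the whole theorem, by modeling the
inclusion of the surface in its complement with an immersion of finite graphs.
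Primeness is used only to rule out nugatory crossings.
\end{abstract}
\maketitle

\section{Introduction}

An essential surface in a hyperbolic link complement is a semi-fiber, is
accidental, or is quasifuchsian. It is natural to ask how much of this
trichotomy, due to Thurston \cite{thurston} and Bonahon \cite{bonahon}, can be
seen in a diagram. Futer, Kalfagianni and Purcell \cite{fkp:qf} answered the
question for the surfaces of adequate, homogeneous Kauffman states. These
surfaces are never accidental, and a graph decides between the other two
types. The purpose of this paper is to give an elementary proof of their
theorem.

Earlier, Fenley had excluded accidental parabolics for minimal genus Seifert
surfaces of hyperbolic knots \cite{fenley}, and Adams for checkerboard surfaces
of hyperbolic alternating links \cite{adams}. Howie and Purcell later treated
alternating diagrams on surfaces \cite{howie-purcell}. For the state surfaces
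considered here, essentiality was proved by Ozawa using Murasugi sums
\cite{ozawa}; see also \cite{kindred}. The fibering criterion comes from the
monograph \cite{fkp:guts}, and was reproved by Futer \cite{futer} and by
Gir\~ao, Nogueira and Salgueiro \cite{gns}.

For the absence of accidental parabolics in this generality, the only proof we
know is the original one. It produces an embedded annulus by the annulus
theorem, normalizes it in the polyhedral decomposition of \cite{fkp:guts}, and
eliminates the resulting chains of squares case by case, using the
tentacle--chasing lemmas of that monograph. The proof below needs none of
these tools. It rests on one induction over the blocks of the state graph and
one application of planarity, and it yields essentiality and the fibering
criterion along the way. Beyond standard facts about graphs and surfaces, it
quotes only Stallings' criterion for a fiber, and only for one implication of
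the fibering statement.

\subsection{Definitions and main results}

Let $D\subset S^2$ be a diagram of a link $K\subset S^3$. A \emph{state}
$\sigma$ assigns the $A$-- or $B$--resolution to every crossing. Resolving the
crossings leaves disjoint \emph{state circles}, which cut $S^2$ into
\emph{regions}. We record each crossing by a \emph{segment}, labeled $A$ or
$B$, that joins the two arcs of its resolution. The circles and segments form a
graph $H\subset S^2$. The \emph{state graph} $G$ has the circles as vertices and
the segments as edges. Identifying edges with the same endpoints gives the
\emph{reduced state graph} $G'$. The \emph{state surface} $S=S_\sigma$ consists
of disjoint disks below $S^2$, bounded by the circles, and a half--twisted band
along each segment.

\begin{define}
The state $\sigma$ is \emph{adequate} if no edge of $G$ is a loop, and
\emph{homogeneous} if segments in the same region have the same label. The
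diagram is \emph{prime} if no simple closed curve meeting it transversely in
two points has crossings on both sides. A crossing is \emph{nugatory} if two
opposite corners at it lie in the same component of $S^2\smallsetminus D$.
\end{define}

We regard $S$ as properly embedded in the exterior $E$ of $K$. Let $N$ be a
regular neighborhood of $S$ in $E$, and $M$ the closure of
$E\smallsetminus N$. The surface $\St=M\cap N$ is an orientable double cover of
$S$.

\begin{define}
We call $S$ \emph{essential} if $\St$ is incompressible and
boundary--incompressible in $E$. A closed curve in a surface, not necessarily
simple, is \emph{peripheral} if it is freely homotopic in that surface into the
boundary. An \emph{accidental parabolic} is a non-peripheral closed curve in
$S$ that is freely homotopic in $E$ into $\bdy E$. We call $S$ a
\emph{semi-fiber} if it is covered by a fiber of a fibration over $S^1$ of $E$
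or of a double cover of $E$.
\end{define}

Our diagrams are connected.\footnote{Nothing is lost. A disconnected prime
diagram is a connected one together with crossingless circles. These add split
disks to $S$, which preserves the first conclusion of
Theorem~\ref{thm:main} and makes (1)--(3) all false.}
The prime case of the following result is \cite[Theorem 1.6]{fkp:qf}.

\begin{theorem}\label{thm:main}
Let $\sigma$ be an adequate, homogeneous state of a diagram that is prime or
has no nugatory crossings. Then $S_\sigma$ is essential and has no accidental
parabolics. Moreover, the following are equivalent:
\begin{enumerate}
\item $S_\sigma$ is a fiber;
\item $S_\sigma$ is a semi-fiber;
\item $G'$ is a tree.
\end{enumerate}
\end{theorem}

For hyperbolic $K$, the trichotomy now shows that $S_\sigma$ is quasifuchsian
exactly when $G'$ is not a tree. If $\sigma$ is the all--$A$ state, then
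$1-\chi(G')$ is the absolute value of the next-to-last coefficient of the
colored Jones polynomials \cite{dasbach-lin}. So this coefficient determines
the geometric type, which is \cite[Theorem 1.4]{fkp:qf}.

Here is the idea of the proof. We model the inclusion $\St\subset M$ by an
immersion of graphs $X\to Y$. A component of $K$ gives a closed path in $Y$
with two obvious lifts to $X$, and an accidental parabolic would give a third.
But a path with three lifts can only alternate between two edges of $Y$, and in
that case the third lift turns out to be peripheral as well.

Several ingredients have earlier sources. The graphs $X$ and $Y$ are a
one--dimensional version of the decomposition in \cite{fkp:guts}. Our arrows
correspond to its tentacles, and our rotations $\rho_W$ to its clockwise map,
whose use in studying annuli goes back to Lackenby \cite{lackenby}. Parts (1)
and (2) of Lemma~\ref{lem:key} are counterparts of facts proved in
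\cite[Chapters 3--4]{fkp:guts}, and are proved afresh here. Induction over
blocks is the method of \cite{ozawa, futer}. Immersions of graphs are Stallings'
tool \cite{stallings:graphs}, and Gir\~ao and Purcell applied it to push-offs of
state graphs in order to detect fibers \cite{girao-purcell}. What we add is the
count of lifts, in Lemmas \ref{lem:key}(3) and~\ref{lem:three}, and its use in
place of an embedded annulus.

\subsection{Organization}

Section~\ref{sec:annuli} reduces the first conclusion of
Theorem~\ref{thm:main} to three statements about homotopies in $M$.
Section~\ref{sec:graphs} constructs the immersion. Section~\ref{sec:lifts}
counts lifts and completes the proof.

\section{Singular annuli}\label{sec:annuli}

This section contains a standard cut-and-paste argument; compare
\cite[Lemma 2.2]{fkp:qf}. We will not need the annulus to be embedded.

The curves $\bdy\St$ cut each torus of $\bdy E$ into two annuli, one in $M$ and
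one in $N$. A \emph{spanning arc} is a path in one of these annuli that joins
its two boundary circles.

\begin{lemma}\label{lem:reduction}
The surface $S$ is essential and has no accidental parabolics, provided that:
\begin{enumerate}[(a)]
\item each component of $\St$ is $\pi_1$--injective in $M$;
\item no loop in $M$ made of a spanning arc and a path in $\St$ is
null-homotopic in $M$;
\item every closed curve in $\St$ that is freely homotopic in $M$ into
$\bdy\St$ is peripheral.
\end{enumerate}
\end{lemma}

\begin{proof}
The same three statements hold for $N$, because $N$ deformation retracts to $S$
and $\St\to S$ is a covering. Indeed, (a) is immediate; a loop as in (b) is
homotopic to a loop in $S$ whose lifts to $\St$ are not closed; and a closed
curve in $\St$ is peripheral exactly when its image in $S$ is.

A compressing or boundary--compressing disk for $\St$ lies in $M$ or $N$. The
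first kind is excluded by (a). For the second kind, (b) shows that the arc on
$\bdy E$ can be pushed into $\bdy\St$, and then (a) shows that the arc on $\St$
is boundary--parallel. So $S$ is essential.

Let $h\colon S^1\times[0,1]\to E$ be a homotopy, transverse to $\St$, from a
curve $h_0$ in $S$ to a curve $h_1$ in $\bdy E$. We may assume that $h_1$ either
misses $\bdy\St$ or is cut by it into spanning arcs. Using (a), redefine $h$ to
remove the trivial circles of $h^{-1}(\St)$, innermost first. Any arc of
$h^{-1}(\St)$ has both ends on $S^1\times\{1\}$, and an outermost one would
contradict (b). Hence $h_1$ misses $\bdy\St$, and $h^{-1}(\St)$ consists of core
circles, which cut the domain into annuli mapping to $M$ or $N$. Starting from
$h_1$, condition (c) shows that each successive circle is peripheral in $\St$.
The last annulus maps to $N$, and its projection to $S$ shows that $h_0$ is
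peripheral.
\end{proof}

\section{Details of the graphs}\label{sec:graphs}

In this section, we read a map of graphs off the diagram and prove that it is an
immersion.

\begin{convention}\label{conv}
Until the final proof of Theorem~\ref{thm:main}, the state $\sigma$ is adequate
and homogeneous, and $G$ is connected, has at least one edge, and has no
separating edge.
\end{convention}

\subsection{Blocks and polygons}

A \emph{block} of $G$ is a maximal connected subgraph with no cut vertex of its
own. Every edge lies in one block, and two edges lie in the same block exactly
when they lie on a common embedded cycle. A path that leaves a block can return
only at the vertex where it left. If there is more than one block, then there
are at least two \emph{end blocks}, which meet the rest of $G$ in a single
vertex.

An embedded cycle of $G$ cannot pass from one side of a state circle to the
other. Hence all segments of a block lie in one region and have one label.

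By a \emph{face} we always mean a component of $S^2\smallsetminus H$. Given a
region $R$, shrink each disk of $S^2\smallsetminus R$ to a point. The segments
in $R$ become a connected graph $G_R$ in a sphere, whose complementary disks are
the faces in $R$. A block $\Gamma\subset G_R$, taken by itself, cuts this sphere
into disks bounded by embedded cycles. We call these the \emph{polygons} of
$\Gamma$. Each piece of $G_R$ inside a polygon $W$ is attached to $\bdy W$ at
only one vertex, so a single face $F_W\subset W$ runs along all the edges of
$\bdy W$.

Let $T_R$ be the graph with a vertex for each face and each block in $R$, and an
edge for each polygon $W$, joining its block to $F_W$. For a state circle
$C\subset\bdy R$, let $T_{C,R}\subset T_R$ consist of the faces and blocks that
touch $C$ and the polygons that have $C$ as a vertex.

\begin{lemma}\label{lem:trees}
The graphs $T_R$ and $T_{C,R}$ are trees.
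\end{lemma}

\begin{proof}
Walk once around $C$, just inside $R$. Crossing a segment takes us from $F_V$ to
$F_W$, where $V,W$ are the polygons of its block on its two sides. The
corresponding two-edge paths join up and cover $T_{C,R}$, so this graph is
connected. Since $G_R$ is connected, so is $T_R=\bigcup_C T_{C,R}$.

Suppose $R$ contains $m$ faces and $k$ blocks $\Gamma_i$, where $\Gamma_i$ has
$p_i$ polygons. By Euler's formula,
\[
m-1=b_1(G_R)=\sum b_1(\Gamma_i)=\sum (p_i-1).
\]
Thus $T_R$ has $m+k$ vertices and $m+k-1$ edges. So it is a tree, as are its
connected subgraphs.
\end{proof}

\subsection{A model for the inclusion}

\begin{define}
Let $Y$ be the union of the trees $T_R$, with all face vertices identified to
one vertex $u$. Thus $Y$ has one further vertex for each block $\Gamma$, joined
to $u$ by one edge for each polygon of $\Gamma$.
\end{define}

Up to homotopy, $M$ is the complement in $S^3$ of $H$ and the state disks. The
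faces cut this complement into one ball above $S^2$ and one ball beneath each
region $R$. Replacing the upper ball by $u$ and each lower ball by the tree
$T_R$ gives a homotopy equivalence $M\simeq Y$. A path that descends through a
face $F$ and next rises through a face $F'$ corresponds to the path from $F$ to
$F'$ in $T_R$.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\draw[thick] (-1,-1.3) -- (-1,-0.8) .. controls (-1,-0.2) and (1,0.2)
  .. (1,0.8) -- (1,1.3);
\fill[white] (0,0) circle (0.2);
\draw[thick] (-1,1.3) -- (-1,0.8) .. controls (-1,0.2) and (1,-0.2)
  .. (1,-0.8) -- (1,-1.3);
\begin{scope}[xshift=5.5cm]
\draw[thick] (-1,-1.3) -- (-1,1.3) node[above] {$C$};
\draw[thick] (1,-1.3) -- (1,1.3) node[above] {$C'$};
\draw[dashed] (-1,0) -- (1,0);
\node[fill=white, inner sep=1.5pt] at (0,0) {$e$};
\draw[->,blue,thick] (-0.8,0.35) -- (1.45,0.35);
\draw[->,blue,thick] (0.8,-0.35) -- (-1.45,-0.35);
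\node at (0,0.95) {$F_+$};
\node at (0,-0.95) {$F_-$};
\node at (-1.9,0) {$F$};
\node at (1.9,0) {$F'$};
\end{scope}
\end{tikzpicture}
\caption{A crossing, its segment $e$, and the two arrows along $e$. For a
segment with the other label, reflect the picture in a horizontal line.}
\label{fig:local}
\end{figure}

The surface $\St$ consists of two copies of each state disk and two copies of
each band. The copies of the disk of $C$ lie in the balls beneath the two
regions adjacent to $C$. To locate the copies of a band, consider a segment $e$
from $C$ to $C'$, as in Figure~\ref{fig:local}. Let $F_+$ and $F_-$ be the faces
on the two sides of $e$, named so that the over-strand runs along $C$ beside
$F_+$ and along $C'$ beside $F_-$. Let $F$ and $F'$ be the faces across $C$ and
$C'$ from the ends of $e$.

Follow the side of the band that faces downward at $C$. Because of the half
twist, it rises through $F_+$, passes over $C'$, and descends through $F'$.
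Symmetrically, the side that faces downward at $C'$ rises through $F_-$, passes
over $C$, and descends through $F$.

\begin{define}
Let $\Lambda$ be the directed graph with a vertex $(C,F)$ for each state circle
$C$ and each face $F$ touching it, and with two edges for each segment:
\begin{equation}\label{eq:arrows}
(C,F_+)\longrightarrow(C',F'), \qquad (C',F_-)\longrightarrow(C,F).
\end{equation}
We call these edges \emph{arrows}. The first \emph{starts on} $C$ and
\emph{points to} $C'$. It \emph{belongs} to the block of $e$, and to the polygon
of that block containing $F_+$. The same terms apply to the second arrow, by
symmetry.
\end{define}

Whether an arrow lies to the left or the right of its segment, as seen in its
direction of travel, depends only on the label. By homogeneity, the arrows of a
polygon $W$ therefore run coherently around $\bdy W$, one along each edge. Write
$\rho_W(C)$ for the vertex following $C$ in this orientation. Then exactly one
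arrow of $W$ starts on each vertex $C$ of $W$. Its initial vertex is $(C,F_W)$,
and it points to $\rho_W(C)$. In particular, distinct arrows of $W$ point to
distinct circles.

Form a graph $\widehat X$ by attaching disjoint copies of the trees $T_{C,R}$ to
$\Lambda$, identifying the face vertex $F$ of $T_{C,R}$ with $(C,F)$. Denote the
block vertices and the edges of this copy by $(C,\Gamma)$ and $(C,W)$. Each tree
stands for a copy of a state disk, and each arrow for a copy of a band, so
$\St\simeq\widehat X$. By the description above, the inclusion $\St\subset M$
corresponds to the map $\widehat X\to Y$ that sends $\Lambda$ to $u$ and includes
each $T_{C,R}$ in $T_R$.

\subsection{Erasing a block}

The next lemma contains everything we need to know about $\Lambda$.

\begin{lemma}\label{lem:key}
The graph $\Lambda$ has the following properties.
\begin{enumerate}
\item It is a forest.
\item If two arrows of the same block lie in the same component of $\Lambda$,
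they point to the same circle.
\item If $V$ and $W$ are polygons of different blocks, then at most two
components of $\Lambda$ contain arrows of both $V$ and $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arrows of one block have distinct initial vertices. None of these is the
terminal vertex of an arrow of that block, since the initial faces lie in the
region of the block and the terminal faces do not. So the arrows of a block form
disjoint \emph{stars}, each consisting of arrows with a common terminal vertex,
its center. This proves the lemma when $G$ is a single block. We proceed by
induction on the number of blocks.

Let $\Gamma$ be an end block, meeting the rest of $G$ at $C$. Erase its segments
and its circles other than $C$. What remains satisfies Convention~\ref{conv},
and its graph $\Lambda_0$ has the same arrows as $\Lambda$, except for those of
$\Gamma$.

We define a map $r\colon\Lambda\to\Lambda_0$. Send each surviving arrow to
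itself. On vertices whose circle survives, replace the face by the new face
containing it. The erased set is connected, so all faces adjacent to segments of
$\Gamma$ merge into one. Hence the arrows of $\Gamma$ that start on $C$ have
their initial vertices sent to a single vertex $x$. A star of $\Gamma$ centered
on an erased circle meets the rest of $\Lambda$ only in such initial vertices,
and we send the whole star to $x$. A star centered on $C$ has all its other
vertices on erased circles, and we send it to the image of its center. This
defines $r$. It collapses every arrow of $\Gamma$ to a vertex, and
\begin{equation}\label{eq:x}
\text{every arrow of $\Gamma$ that does not point to $C$ is sent to $x$.}
\end{equation}

(1) An embedded cycle in $\Lambda$ maps to a closed path in the forest
$\Lambda_0$ that repeats no edge. This path is constant, so the cycle lies in
the disjoint stars of $\Gamma$, which is impossible.

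(2) Choose the end block $\Gamma$ to be different from the given block, and
apply $r$ and the inductive hypothesis.

(3) Suppose three components contain arrows of both $V$ and $W$. By symmetry,
assume $V$ is not a polygon of $\Gamma$. Distinct arrows of $V$ point to
distinct circles, so by (2) for $\Lambda_0$, the three components map into three
distinct components of $\Lambda_0$. If $W$ is not a polygon of $\Gamma$, this
contradicts (3) for $\Lambda_0$. If it is, then at most one arrow of $W$ points
to $C$. By \eqref{eq:x}, two of the three images contain $x$, again a
contradiction.
\end{proof}

\begin{define}
Let $X$ be obtained from $\widehat X$ by collapsing each component of $\Lambda$
to a vertex, and let $f\colon X\to Y$ be the induced map.
\end{define}

Concretely, let $W$ be a polygon of $\Gamma$. The edges of $X$ over $W$ are the
pairs $(C,W)$ with $C$ a vertex of $W$. The edge $(C,W)$ joins $(C,\Gamma)$ to
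the component of $\Lambda$ containing the arrow of $W$ from $C$ to $\rho_W(C)$.

\begin{prop}\label{prop:immersion}
The map $f$ is an immersion (that is, locally injective), and it is homotopy
equivalent to the inclusion $\St\subset M$.
\end{prop}

\begin{proof}
The collapse is a homotopy equivalence by Lemma~\ref{lem:key}(1). Two distinct
edges $(C,W)$ and $(C',W)$ have distinct endpoints over $\Gamma$. They have
distinct endpoints over $u$ by Lemma~\ref{lem:key}(2), since
$\rho_W(C)\ne\rho_W(C')$.
\end{proof}

\section{Lifts of paths}\label{sec:lifts}

We now verify the hypotheses of Lemma~\ref{lem:reduction}. An edge path is
\emph{reduced} if it never backtracks; for closed paths this is meant
cyclically. An immersion takes reduced paths to reduced paths, and two lifts of
a path that agree at one moment agree throughout. Also, a nontrivial free
homotopy class in a graph contains a unique reduced closed path, up to the
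choice of starting point.

\subsection{Paths with three lifts}

\begin{lemma}\label{lem:three}
If a reduced path in $Y$ with three edges $V,W,V'$ has three distinct lifts to
$X$, then $V'=V$.
\end{lemma}

\begin{proof}
Reversing the path if necessary, assume that it passes from $V$ to $W$ at a block
$\Gamma$, and from $W$ to $V'$ at $u$. The lifts pass through distinct vertices
$(C_i,\Gamma)$, where $C_1,C_2,C_3$ are common vertices of the polygons $V$ and
$W$. Index these in cyclic order along the oriented boundary of $W$.

Next, the lifts pass through three distinct components of $\Lambda$. The $i$th
contains an arrow of $W$ pointing to $\rho_W(C_i)$, and also an arrow of $V'$.
By Lemma~\ref{lem:key}(3), $V'$ is a polygon of $\Gamma$. By
Lemma~\ref{lem:key}(2), each $\rho_W(C_i)$ is a vertex of $V'$.

Suppose $V'\neq V$, so that $V,W,V'$ are distinct polygons of $\Gamma$. Join an
interior point of $V$ to $C_1,C_2,C_3$ by a tripod in $V$. The tripod cuts the
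disk complementary to $W$ into three sectors, one of which contains $V'$. After
a cyclic relabeling, all vertices shared by $V'$ and $W$ therefore lie on the
closed arc of $\bdy W$ from $C_1$ to $C_2$. But $\rho_W(C_2)$ comes after $C_2$
and no later than $C_3$, so it is not on this arc. This is a contradiction.
\end{proof}

\subsection{Boundary curves}

Fix an oriented component $L$ of $K$. Its successive passages through crossings
trace a closed path in $G$. This path is reduced, since every state circle meets
at least two segments.

\begin{lemma}\label{lem:alternate}
The component $L$ has both an over-crossing and an under-crossing. If two
successive under-crossings of $L$ lie in the same block $\Gamma$, then exactly
one over-crossing comes between them, and it lies in $\Gamma$.
\end{lemma}

\begin{proof}
Suppose $L$ runs along a circle $C$ directly from one segment to another of the
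same block. Direct both segments away from $C$. The face between them is on the
left of one and on the right of the other, and the labels agree. So $L$ passes
over at one of them and under at the other.

Every nonconstant closed path in $G$ has two consecutive edges in one block: a
shortest nonconstant closed subpath lies in a block, and has length at least two
by adequacy. Hence any stretch of $L$ that traces such a path contains crossings
of both kinds. This gives the first claim. It also shows that $L$ cannot leave
$\Gamma$ and return by over-crossings alone. The second claim now follows from
the previous paragraph.
\end{proof}

Define a closed path $\lambda$ in $Y$ as follows. At each under-crossing, $L$
arrives beside $F_V$ and leaves beside $F_W$, where $V$ and $W$ are the polygons
on the two sides of the segment, in its block $\Gamma$. Let $\lambda$ run from
$u$ to $\Gamma$ along $V$, and back along $W$.

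\begin{lemma}\label{lem:boundary}
The closed path $\lambda$ is reduced. The two components of $\bdy\St$ parallel to
$L$ are represented by closed lifts $\lambda_1,\lambda_2$ of $\lambda$. At an
under-crossing whose segment joins $C$ to $C'$ in $\Gamma$, one lift passes
through $(C,\Gamma)$ and the other through $(C',\Gamma)$.
\end{lemma}

\begin{proof}
The polygons on the two sides of a segment are distinct, so $\lambda$ does not
backtrack at a block. It could backtrack at $u$ only between successive
under-crossings in the same block. In that case the two edges of $\lambda$ at $u$
are the polygons on the two sides of the over-crossing given by
Lemma~\ref{lem:alternate}, so they are also distinct.

We trace the two boundary curves in $\widehat X$. While $L$ runs along a circle
$C$ between two faces, the curves lie on the two copies of the disk of $C$, and
we place them at the two corresponding vertices of $\Lambda$. Now let $L$ cross
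from $C$ to $C'$ in Figure~\ref{fig:local}. The curves cross the two copies of
the band. If $L$ is the over-strand, they follow
\[
(C,F_+)\to(C',F') \qquad\text{and}\qquad (C,F)\leftarrow(C',F_-),
\]
and so remain in $\Lambda$, which maps to $u$. If $L$ is the under-strand, they
follow
\begin{gather*}
(C,F_-) \text{ --- } (C,\Gamma) \text{ --- } (C,F_+)\to(C',F'),\\
(C,F)\leftarrow(C',F_-) \text{ --- } (C',\Gamma) \text{ --- } (C',F_+).
\end{gather*}
Both of these map to the two edges of $\lambda$ assigned to this crossing.
\end{proof}

\begin{prop}\label{prop:abc}
Conditions (a), (b) and (c) of Lemma~\ref{lem:reduction} hold.
\end{prop}

\begin{proof}
Condition (a) follows from Proposition~\ref{prop:immersion}, as immersions of
graphs are $\pi_1$--injective.

For (b), slide the spanning arc along its component $L$ to an over-crossing. The
loop becomes an arc in the upper ball, passing over $L$ from one arrow of that
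segment to the other, followed by a path in $\St$. The two arrows point to
different circles, so by Lemma~\ref{lem:key}(2) they give different vertices of
$X$. The path in $\St$ is thus represented by a nonconstant reduced path in $X$.
Its image is a nontrivial element of $\pi_1(Y,u)$, and represents our loop.

For (c), let $\gamma$ be a closed curve in $\St$ that is homotopic in $M$ into a
component of $\bdy\St$ parallel to $L$. We may assume that $\gamma$ is not
null-homotopic in $\St$, and represent it by a reduced closed path in $X$. Then
$f(\gamma)$ is reduced and freely homotopic to a power of $\lambda$. For a
suitable orientation and starting point, $f(\gamma)=\lambda^k$ with $k\geq1$. If
$\gamma$ is $\lambda_1^k$ or $\lambda_2^k$, we are done.

Otherwise every power of $\lambda^k$ has three distinct lifts. By
Lemma~\ref{lem:three}, $\lambda$ alternates between two polygons $V,W$ of one
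block $\Gamma$. By Lemma~\ref{lem:alternate}, the crossings of $L$ are then
alternately under and over, and all their segments lie between $V$ and $W$. The
path of $L$ in $G$ is reduced, so it runs all the way around the cycle $\bdy W$.
Hence every vertex $C$ of $W$ is an endpoint of a segment at which $L$ passes
under. By Lemma~\ref{lem:boundary}, each such vertex $(C,\Gamma)$ lies on
$\lambda_1$ or $\lambda_2$.

It follows that $\gamma$ meets one of these paths, say $\lambda_1$. Both lie in
the preimage of the circle $V\cup W\subset Y$. This preimage has valence at most
two, so $\gamma$ and $\lambda_1$ wind around the same embedded circle. A
nontrivial boundary component of an orientable surface is not a proper power, so
$\lambda_1$ winds once. Thus $\gamma$ is homotopic to a power of $\lambda_1$, and
is peripheral.
\end{proof}

\subsection{Completing the proof}

We use the following criterion of Stallings \cite{stallings:fibred}: a connected
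Seifert surface $S$ is a fiber if its two push-offs induce isomorphisms
$\pi_1(S)\to\pi_1(S^3\smallsetminus S)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $D$ has at most one crossing, then by adequacy $G$ is a point or an interval.
So $S$ is a disk, and the theorem is clear. A prime diagram with at least two
crossings has no nugatory crossing, so we may assume that $D$ has none. A
separating edge of $G$ would have the same face on both sides, making its
crossing nugatory. Thus Convention~\ref{conv} holds. By
Proposition~\ref{prop:abc} and Lemma~\ref{lem:reduction}, $S$ is essential and
has no accidental parabolics.

The implication $(1)\Rightarrow(2)$ holds by definition.

$(2)\Rightarrow(3)$. In a cover of $E$ of degree at most two, the preimage of $S$
is a fiber or a pair of disjoint, hence parallel, fibers. So the universal cover
of $M$ is a product in which the preimage of $\St$ has two components. Therefore
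the pullback of $X$ to the universal cover of $Y$ has two components. Each is
immersed in a tree, hence embedded. So every edge of $Y$ has at most two
preimages in $X$, which means that every polygon is a bigon. Consecutive edges
of a block around a vertex then have the same endpoints. Thus every block has
just two vertices, and $G'$ is a tree.

$(3)\Rightarrow(1)$. If $G'$ is a tree, then $G$ is bipartite and every block has
two vertices. Color the circles by $\mathbb{Z}/2$ according to the bipartition,
and color the regions by $\mathbb{Z}/2$ so that adjacent regions differ. Give
$T_{C,R}$ the sum of the colors of $C$ and $R$. An arrow changes both colors, so
the sum is constant on each component of $X$. It takes different values at the
two vertices over any block.

Hence $\St$ is disconnected, and $S$ is orientable. Each of the two components
$X_0$ of $X$ contains exactly one vertex over each block, and so exactly one edge
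over each edge of $Y$. Furthermore,
\[
\chi(X_0)=\chi(S)=\tfrac12\chi(\bdy M)=\chi(M)=\chi(Y),
\]
so the surjection $X_0\to Y$ is bijective on vertices as well. It is therefore an
isomorphism of graphs, and $S$ is a fiber by Stallings' criterion.
\end{proof}

\end{document}
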